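\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\cat}{\mathcal C}
\newcommand{\fp}{\mathbf F_p}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Ker}{\operatorname{Ker}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\wt}{\widetilde}

\begin{document}

\begin{center}
{\bf STABLE ELEMENTS AND A FINITE COVERING}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}\small
{\bf Abstract.} Leary, Schuster and Yagita realised rings of stable elements in the cohomology of a finite $p$-group $P$ as images of restriction from virtually free groups, with square-zero kernel. We give a short proof of their theorem that needs neither Bass--Serre theory nor a spectral sequence. It rests on one covering space with $|P|$ sheets.
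\end{quote}

Fix a finite $p$-group $P$, and write $H^*(\,\cdot\,)$ for cohomology with coefficients in $\fp$. Let $\cat$ be a category whose objects are some of the subgroups of $P$ and whose morphisms are some of the injective homomorphisms between them. Assume that $P$ is an object and that the inclusion of each object in $P$ is a morphism. Put
$$I(P,\cat)=\lim_{Q\in\cat}H^*(Q).$$
Let $\Phi$ be the set of morphisms $\phi\colon Q_\phi\to P$ of $\cat$ with target $P$. An element of the limit is determined by its component at $P$, and any morphism becomes a member of $\Phi$ when followed by the inclusion in $P$. Hence
\begin{equation}\label{stable}
I(P,\cat)=\{x\in H^*(P):\ \Res^P_{Q_\phi}x=\phi^*x\ \text{ for all }\phi\in\Phi\}.
\end{equation}

Among these rings are the stable elements of Cartan and Eilenberg \cite{CE}, the invariants of any group of automorphisms of $P$, and the universally stable elements of Evens and Priddy \cite{EP}. Our aim is a simpler proof of the following result, Theorem~1 of \cite{LSY}.

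\begin{theorem}[Leary--Schuster--Yagita]\label{main}
For $P$ and $\cat$ as above, $P$ is a subgroup of a discrete group $\Gamma$ with the following properties:
\begin{itemize}
\item[a)] $\Im(\Res^\Gamma_P)=I(P,\cat)$;
\item[b)] $(\Ker(\Res^\Gamma_P))^2=0$;
\item[c)] the map $H^*(\Gamma)/\sqrt0\to I(P,\cat)/\sqrt0$ induced by restriction is an isomorphism;
\item[d)] $\Gamma$ has a free normal subgroup whose index divides $|P|!$.
\end{itemize}
\end{theorem}

The Evens--Venkov theorem \cite[7.4]{Ev} says that the cohomology of a subgroup of a finite group $G$ is a finite $H^*(G)$-module. As observed in \cite{LSY}, it applies to the quotient $G$ of $\Gamma$ by the subgroup in d), into which $P$ injects. Restriction from $G$ to $P$ factors through $H^*(\Gamma)$, so a) gives the following.

\begin{corollary}
The $I(P,\cat)$-module $H^*(P)$ is finitely generated.
\end{corollary}

The proof of Theorem~\ref{main} in \cite{LSY} has three inputs. The structure theorem for graphs of groups embeds $P$ in $\Gamma$ and supplies a tree on which $\Gamma$ acts. The multiplicative equivariant cohomology spectral sequence of that tree gives a) and b). A further theorem, on actions on trees with stabilizers of bounded order, gives d). Later accounts of these groups \cite{LS,LiS,GY} also rest on the general theory of graphs of groups, in either its algebraic form or the topological form due to Scott and Wall \cite{SW}.

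We keep the group $\Gamma$ and dispense with all three inputs. We attach cylinders to $BP$, and extend the universal covering of $BP$ across them. The resulting finite covering is a wedge of circles up to homotopy. This shows at once that the space is aspherical, that $P$ embeds in its fundamental group, and that this group is virtually free. The cohomology can then be read off from the cylinders. The sources of these ideas are given in Remark~1.

Besides the exact sequence of a pair and the relative cup product, we use four textbook facts \cite[1.3, 0.17, 4.57, 1A.4]{Ha}. A covering of a connected CW-complex is determined by the action of the fundamental group on a fibre. Collapsing a contractible subcomplex of a CW-complex is a homotopy equivalence. For a CW-complex $Y$, the group $H^n(Y)$ is naturally the set of homotopy classes of maps $Y\to K(\fp,n)$. Subgroups of free groups are free.

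Given cellular maps $f,g\colon A\to B$ between non-empty CW-complexes, form the CW-complex
$$T(f,g)=\bigl(B\sqcup (A\times[0,1])\bigr)\big/\bigl((a,0)\sim f(a),\ (a,1)\sim g(a)\bigr).$$
Whatever $f$ and $g$ may be, collapsing $B$ leaves the reduced suspension of $A$ with a disjoint base point added:
\begin{equation}\label{susp}
T(f,g)/B=\Sigma A_+.
\end{equation}
This observation is used once in each of the two lemmas below.

\begin{lemma}\label{coh}
Let $T=T(f,g)$. The restriction $H^*(T)\to H^*(B)$ has image $\{x: f^*x=g^*x\}$, and its kernel has square zero.
\end{lemma}

\begin{proof}
The maps $f$ and $g$ become homotopic in $T$, so $f^*x=g^*x$ for every $x$ in the image. Conversely, represent $x\in H^n(B)$ by $u\colon B\to K(\fp,n)$. If $f^*x=g^*x$, there is a homotopy from $uf$ to $ug$, and such a homotopy is precisely an extension of $u$ over $T$.

The kernel is the image of the multiplicative map $\wt H^*(T/B)\to H^*(T)$. By (\ref{susp}), $T/B$ is a suspension $S$, and products vanish in $\wt H^*(S)$. Indeed, $S$ is the union of two contractible cones $C$ and $C'$, so one factor lifts to $H^*(S,C)$, the other to $H^*(S,C')$, and their product to $H^*(S,C\cup C')=0$.
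\end{proof}

Now use the bar construction for classifying spaces, so that homomorphisms induce based cellular maps. Take
$$A=\coprod_{\phi\in\Phi}BQ_\phi,\qquad B=BP,\qquad X=T(f,g),$$
where on $BQ_\phi$ the map $f$ is induced by the inclusion $Q_\phi\le P$ and the map $g$ is induced by $\phi$. The space $X$ is connected.

\begin{lemma}\label{cov}
The universal covering $E\to BP$ extends to a $|P|$-sheeted covering $\wt X\to X$ in which $\wt X$ is homotopy equivalent to a wedge of circles.
\end{lemma}

\begin{proof}
Let $Q\le P$, let $\psi\colon Q\to P$ be any injective homomorphism, and pull $E$ back along $B\psi$. The group $Q$ acts freely on the $|P|$ points of the fibre, so the pullback consists of $|P:Q|$ copies of the universal covering of $BQ$. \emph{This description does not depend on $\psi$.} Thus a single covering $\wt A\to A$, with contractible components, is the pullback of $E$ both along $f$ and along $g$. Let $\tilde f,\tilde g\colon\wt A\to E$ be the corresponding maps over $f$ and $g$, and put
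$$\wt X=T(\tilde f,\tilde g).$$

The projections $E\to BP$ and $\wt A\times[0,1]\to A\times[0,1]$ combine to give a map $\wt X\to X$, which is clearly a covering over $A\times(0,1)$. To check this near $BP$, let $W\subseteq BP$ be open and evenly covered. By the pullback property, each sheet $W'\subseteq E$ over $W$ gives homeomorphisms $\tilde f^{-1}W'\to f^{-1}W$ and $\tilde g^{-1}W'\to g^{-1}W$. So the open subset
$$W\ \cup\ \bigl(f^{-1}W\times[0,\tfrac12)\bigr)\ \cup\ \bigl(g^{-1}W\times(\tfrac12,1]\bigr)$$
of $X$ is evenly covered by the sets formed in the same way from the $W'$.

Finally, $E$ is contractible, and so is each component of $\wt A$. By (\ref{susp}),
$$\wt X\ \simeq\ \wt X/E\ =\ \Sigma\wt A_+\ \simeq\ \Sigma(\pi_0\wt A)_+\ =\ \bigvee_{\pi_0\wt A}S^1.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Put $\Gamma=\pi_1(X)$. By Lemma~\ref{cov}, $X$ is covered by an aspherical complex, so $X$ is a $K(\Gamma,1)$. A loop in $BP$ representing a non-trivial element of $P$ lifts to a non-closed path in $E\subseteq\wt X$, so it remains non-trivial in $\Gamma$. Hence $P$ is a subgroup of $\Gamma$, and $\Res^\Gamma_P$ is the restriction $H^*(X)\to H^*(BP)$.

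Lemma~\ref{coh} and (\ref{stable}) now give a) and b). The map in c) is onto by a). It is injective by b), since $(\Res^\Gamma_P y)^n=0$ implies $y^{2n}=0$. For d), the subgroup $F=\pi_1(\wt X)$ is free and has index $|P|$. The kernel of the action of $\Gamma$ on the cosets of $F$ is normal, has index dividing $|P|!$, and is free because it lies in $F$.
\end{proof}

\bigskip
\noindent{\bf Remarks.} 1) By van Kampen's theorem, $\Gamma$ is the multiple HNN extension of $P$ used in \cite{LSY}, except that we need stable letters only for the morphisms in $\Phi$. The space $X$ is its standard graph of spaces \cite{SW,LS}. That space is also described in an unused passage of the arXiv source of \cite{LSY}, where its universal covering is used to obtain the tree.

The count of orbits that opens the proof of Lemma~\ref{cov} is the one behind Lemma~4 of \cite{LSY}, whose authors trace it to \cite{DD}. Leary and Stancu \cite{LS} note that the resulting permutation representation proves that $P$ embeds. Gluing finite coverings of the pieces of a graph of spaces is a familiar technique: see \cite{He}, and see \cite{BJN} for a closely related construction with finite edge groups. Lemma~\ref{coh} is standard homotopy theory.

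The simplification lies in building the finite covering first. The usual route establishes asphericity, or the tree, through the infinite universal covering or through normal forms, and then needs a second argument for virtual freeness. Here Lemma~\ref{cov} does the work of both.

\medskip\noindent
2) The proof also identifies a free subgroup of least possible index. The group $F$ has index $|P|$ and rank $|\pi_0\wt A|=\sum_{\phi\in\Phi}|P:Q_\phi|$. No torsion-free subgroup has smaller index, because $P$ acts freely on the cosets of any such subgroup.

\medskip\noindent
3) The proof of Theorem~\ref{main} is unchanged if $P$ is any finite group and $\fp$ is replaced by any commutative ring with trivial action.

\medskip\noindent
4) The method also covers Theorem~$1'$ of \cite{LSY}, in which $\cat$ is any connected finite category of finite groups and injective homomorphisms. Let $B$ be the disjoint union of the spaces $BQ$ over all objects. Let $A$ contain one copy of $BQ$ for each morphism $\phi\colon Q\to Q'$, and on that copy let $f$ be the identity and $g=B\phi$. Then $X=T(f,g)$ is connected, and $\{x:f^*x=g^*x\}=\lim_{\cat}H^*(Q)$.

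Let $n$ be the least common multiple of the orders of the objects, and let $E\to B$ consist of $n/|Q|$ copies of the universal covering over each $BQ$. The two pullbacks to $A$ agree as before, and give an $n$-sheeted covering $\wt X\to X$. Collapse each component of $E$ to a point. Each cylinder becomes the unreduced suspension of a contractible complex, possibly with its two poles identified, and so deformation retracts to an edge. Hence $\wt X$ is homotopy equivalent to a graph.

As in the proof above, $X$ is aspherical and every object embeds in $\Gamma=\pi_1(X)$. Every morphism is induced by conjugation in $\Gamma$, since $f$ and $g$ become homotopic in $X$. Lemma~\ref{coh} gives a)--c) for the map $H^*(\Gamma)\to\lim_{\cat}H^*(Q)$, and the kernel of the action of $\Gamma$ on a fibre of $\wt X$ is free of index dividing $n!$.

\renewcommand{\refname}{\normalsize References.}
\end{document}
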